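\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.72cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\lu}{\underline{u}}

\begin{document}

\title{Collusion with pricing algorithms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Lamba and Zhuk on duopolists who take turns revising pricing algorithms. In every Markov perfect equilibrium, both sellers earn at least the competitive profit, and one of them reaches a bound close to the monopoly profit. The proof follows equilibrium play for three moves from a single pair of prices, and it dispenses with the convexity assumption of the original. Under the stated assumptions of the model, the bound is met infinitely often. Under two inequalities that the original proof also uses, it is met at every late date. An example shows that this last conclusion can fail without them.
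\end{abstract}

\section{Introduction}

Competition authorities increasingly ask whether pricing software can raise prices without any agreement among the firms that use it. The evidence gives them reason to ask. \citet{assad} find higher margins in German gasoline duopolies after both stations adopt such software, and \citet{calvano} find that learning algorithms arrive at supracompetitive prices in simulations.

\citet{LZ}, henceforth LZ, supply a theoretical explanation. Two sellers alternately commit to algorithms, each of which maps the rival's price into the seller's own. Their main result, Theorem~2, covers every finite price grid and every discount factor. It says that in any Markov perfect equilibrium neither seller falls below the competitive profit, and at least one gets nearly the monopoly profit or more. Its proof takes a proposition, seven lemmas and a separate appendix for a degenerate case.

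The purpose of this paper is to prove that theorem more simply. The intuition is as follows. An algorithm is a menu with one entry for each price of the rival. A revising seller spends one entry on today's prices and can use any other entry to make an offer for tomorrow. So if a seller's payoff keeps dropping below the bound, all of that seller's good offers must need the one entry that is already taken. To see that this cannot happen to both sellers, we start play just below the monopoly price and follow it for three moves. One of the sellers turns out to have passed up a better offer.

The model descends from \citet{salcedo}, and its notion of an algorithm from \citet{BM}. Alternating moves as a form of short-run commitment go back to \citet{MT}, and \citet{LM} use them to obtain efficiency in coordination games. Our preliminary steps use ideas of LZ and are proved here in full. Section~\ref{sec:comparison} says which steps are theirs and which are new.

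\section{Model}

\subsection{Market and prices}

The sellers are $A$ and $B$, and $j$ always denotes the rival of $i$. Prices lie in a finite grid $P$. Its lowest element is the competitive price $p_C$, its highest is the monopoly price $p_M>p_C$, and its second highest is $p_{M-\Delta}$. A seller who charges $p$ against $q$ earns $\pi(p,q)$. For a pair of prices $z=(z_A,z_B)$ we write $\pi^i(z)=\pi(z_i,z_j)$. Let
\[
c=\pi(p_C,p_C),\qquad n=\pi(p_{M-\Delta},p_{M-\Delta}),\qquad m=\pi(p_M,p_M).
\]

Assumption~0 of LZ has four parts: (i) profit rises with the rival's price, and the static best response is unique and increasing; (ii) $(p_C,p_C)$ is the only static Nash equilibrium; (iii) $(p_M,p_M)$ maximizes joint profit; (iv) $(\pi(p,p_M),\pi(p_M,p))$ lies on the boundary of the convex hull of feasible payoffs whenever $p$ is at least the best response to $p_M$. We use only three consequences of (i)--(iii):
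\begin{equation}\label{eq:ass}
\pi(p,q)\text{ is nondecreasing in }q,\qquad \pi(p,p_C)\le c,\qquad \pi(p,p)\le m .
\end{equation}

\subsection{Algorithms}

An algorithm of seller $i$ is a map $s:P\to P$. It \emph{passes through} $z$ if $s(z_j)=z_i$. LZ disregard transient prices and exclude price cycles (their Assumptions~1 and~2), so their theorem concerns the following game.

An initial algorithm is given, and the sellers revise alternately at dates $t=1,2,\dots$. The reviser picks a new algorithm, together with a pair $z_t$ through which both it and the rival's current algorithm pass. The continuation payoff of seller $i$ at date $t$ is
\[
W^i_t=(1-\beta)\sum_{k\ge0}\beta^k\pi^i(z_{t+k}),
\]
where $\beta\in(0,1)$. LZ write $u^i_t$ for this number when $i$ revises at $t$, and $v^i_t$ otherwise.

\subsection{Markov perfect equilibria}

In a Markov perfect equilibrium, the reviser's choice is a function of the rival's current algorithm. When $i$ revises against $s$, let $u^i(s)$ and $v^j(s)$ be the two continuation payoffs. The reviser maximizes their own payoff and breaks ties in the rival's favor (Assumption~3 of LZ). That is,
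\begin{equation}\label{eq:mpe}
\big(u^i(s),v^j(s)\big)=\max_{z,s'}\Big((1-\beta)\pi^i(z)+\beta v^i(s'),\ (1-\beta)\pi^j(z)+\beta u^j(s')\Big),
\end{equation}
where $s$ and $s'$ must pass through $z$, and the maximum is in the lexicographic order $\succeq$.

\section{Collusion on a finite price grid}

\subsection{Main result}

Let $L=(1-\beta)n+\beta m$, and note that $L\le m$.

\begin{theorem}\label{thm}
Assume \eqref{eq:ass}. In any Markov perfect equilibrium, from any initial algorithm:
\begin{enumerate}
\item Each seller has $W^i_t\ge c$ from that seller's first revision onward.
\item Some seller has $W^i_t\ge L$ at infinitely many dates. More precisely, either some seller has $W^i_t\ge L$ for all large $t$, or some seller has $W^i_t\ge m$ for infinitely many $t$.
\item Some seller has $W^i_t\ge L$ for all large $t$, provided that
\begin{equation}\label{eq:R}
c\le n\qquad\text{and}\qquad \pi(p_M,p_{M-\Delta})<n. \tag{R}
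\end{equation}
\end{enumerate}
\end{theorem}

Parts 1 and 2 give the two displayed assertions of Theorem~2 in LZ, under weaker assumptions. Their second display asks that $\max_{t\ge k}W^i_t\ge L$ for some $i$ and $k$, and part~2 gives this for every $k$. In words, LZ describe $L$ as an eventual lower bound, which is part~3. Condition \eqref{eq:R} is not listed among their assumptions, but their proof uses it, and it cannot simply be dropped (Section~\ref{sec:robust}).

\subsection{Proof of Theorem \ref{thm}}

Fix an equilibrium. We first describe the offers a seller can make, which gives part~1. We then suppose that both sellers fall below $L$ infinitely often and follow play from one pair of prices, which gives parts 2 and~3. The four lemmas are proved in Part~A of the appendix.

\subsubsection{Offers}

Among the algorithms of $i$ that pass through $z$, let $\sigma^i(z)$ maximize $(v^i(s),u^j(s))$ lexicographically, and denote the maximum by $(v^i(z),u^j(z))$. The payoffs when $i$ picks $z$ are then
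\[
U^i(z)=(1-\beta)\pi^i(z)+\beta v^i(z),\qquad V^j(z)=(1-\beta)\pi^j(z)+\beta u^j(z).
\]
By \eqref{eq:mpe}, seller $i$ picks a pair on the rival's algorithm that maximizes $(U^i,V^j)$ lexicographically. The payoffs at the next date are $v^i(z)$ and $u^j(z)$.

\begin{definition}
Let $\lu^j=\min_s u^j(s)$. Seller $j$ \emph{accepts} a pair $x$ if $U^j(x)\ge\lu^j$, and \emph{rejects} it otherwise. A pair $x$ accepted by $j$ is an \emph{offer} of $i$. It is \emph{worth} $V^i(x)$ and \emph{asks for} the price $x_j$. The worth of a best offer of $i$ is denoted by $v^i_*$.
\end{definition}

A seller accepts any pair that they pick. In particular, the pair $x$ that $j$ picks against $\sigma^i(z)$ is an offer of $i$. We call it \emph{$i$'s successor of $z$}. It satisfies
\begin{equation}\label{eq:succ}
V^i(x)=v^i(z),\qquad U^j(x)=u^j(z)\ge\max\{U^j(z),\lu^j\},
\end{equation}
since $j$ could have picked $z$. Hence $v^i(z)\le v^i_*$ for all $z$. Letting $i$ face the constant algorithm $p_C$, we get
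\begin{equation}\label{eq:res}
\lu^i\le(1-\beta)c+\beta v^i_* .
\end{equation}

\begin{lemma}\label{lem:offer}
Let $x$ be an offer of $i$, and let $z$ be any pair.
\begin{enumerate}
\item[(a)] Suppose $U^j(x)\ge U^j(z)$, which is automatic if $j$ rejects $z$. If $x_j\ne z_j$ or $x=z$, then
\[
\big(v^i(z),u^j(z)\big)\succeq\big(V^i(x),U^j(x)\big).
\]
\item[(b)] $\pi^i(x)\le V^i(x)\le\min\{u^i(x),v^i(x)\}$ and $\pi^i(x)\le U^i(x)\le v^i(x)$.
\item[(c)] If both sellers reject $z$ and $\pi^i(z)\ge c$, then every best offer of $i$ asks for $z_j$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of part 1]
Let $i$ use the algorithm that passes through $z$ and otherwise charges $p_C$. The rival picks a pair $x$ with $x=z$ or $x_i=p_C$. By Lemma~\ref{lem:offer}(b),
\[
v^i(z)\ge V^i(x)\ge\pi^i(x)\ge\min\{\pi^i(z),c\}.
\]
Thus $U^i(z)\ge c$ whenever $z_i=p_C$. Such a pair is always available, so $\lu^i\ge c$. If $i$ picks $z$ at date $t$, then $W^i_t=U^i(z)\ge c$. Also $W^i_{t+1}=v^i(z)\ge c$. This follows from the display if $\pi^i(z)\ge c$, and from $U^i(z)\ge c$ otherwise.
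\end{proof}

\subsubsection{Three moves from a near-monopoly pair}

There are finitely many algorithms, so the equilibrium path is eventually periodic. Let $\ell^i$ be the minimum of $W^i_t$ on the periodic part. If some $\ell^i\ge L$, parts 2 and 3 hold. \emph{From now on, suppose that $\ell^A<L$ and $\ell^B<L$.}

\begin{lemma}\label{lem:block}
On the periodic part, each seller $i$ picks some pair $w$ that $j$ rejects and that has $v^i(w)=\ell^i$. All offers of $i$ worth more than $\ell^i$ ask for the same price, namely $w_j$.
\end{lemma}

Let $M=(p_M,p_M)$. By Lemma~\ref{lem:offer}(b), if $M$ is an offer of $i$, it is worth at least $m>\ell^i$. Let $E=(e,e)$, where $e=p_{M-\Delta}$ if $n\ge c$ and $e=p_C$ otherwise. Each seller's profit at $E$ is $\max\{c,n\}\le m$.

\begin{lemma}\label{lem:start}
Some seller accepts $E$. Call that seller $B$. Then:
\begin{enumerate}
\item[(a)] Either both sellers reject $M$, or $A$ accepts $M$ and $v^B(E)>V^B(M)\ge m$.
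\item[(b)] Every offer $x$ of $B$ worth at least $v^B(E)$ has $x_A=p_M>x_B$.
\end{enumerate}
\end{lemma}

Let $z$ be $B$'s successor of $E$, and let $y$ be $A$'s successor of $z$. By \eqref{eq:succ} and Lemma~\ref{lem:offer}(b),
\begin{equation}\label{eq:chain}
U^B(y)\ge V^B(z)=v^B(E),\qquad U^A(z)=u^A(E)\ge\max\{U^A(E),\lu^A\},\qquad V^A(y)=v^A(z).
\end{equation}
Lemma~\ref{lem:start}(b) gives $z_A=p_M>z_B$. Looking one move past $y$ yields the key step.

\begin{lemma}\label{lem:key}
If $\pi^A(z)<U^A(z)$, then $y_B<z_B$.
\end{lemma}

\subsubsection{Conclusion of the proof}

\begin{proof}[Proof of part 3]
Under \eqref{eq:R} we have $e=p_{M-\Delta}$. Since $E$ is an offer of $A$,
\[
\pi^A(z)\le\pi(p_M,p_{M-\Delta})<n\le u^A(E)=U^A(z).
\]
By Lemma~\ref{lem:key}, the offer $y$ asks for neither $p_M$ nor $e$.

If both sellers reject $M$, Lemma~\ref{lem:offer}(a) gives $v^A(M)\ge V^A(y)=v^A(z)$. Then $U^A(M)>U^A(z)\ge\lu^A$, a contradiction. Otherwise $v^B(E)>m$, so $U^B(y)\ge v^B(E)\ge U^B(E)$. Now Lemma~\ref{lem:offer}(a) gives $v^A(E)\ge V^A(y)=v^A(z)$. Then $U^A(E)>U^A(z)$, contradicting \eqref{eq:chain}.
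\end{proof}

\begin{proof}[Proof of part 2]
Suppose also that both payoffs stay below $m$ on the periodic part, so that $\lu^A,\lu^B<m$. We claim that
\begin{equation}\label{eq:low}
V^A(x)<\lu^A\quad\text{for every offer $x$ of $A$ with }x_B\ne p_M .
\end{equation}
If both sellers reject $M$, then $U^A(M)<\lu^A<m$, and Lemma~\ref{lem:offer}(a) gives $V^A(x)\le v^A(M)<\lu^A$. Otherwise $A$ accepts $M$, so $U^B(M)\ge m$ and $B$ accepts it too. By Lemma~\ref{lem:block}, $V^A(x)\le\ell^A$, and on the periodic part $B$ picks a pair $w$ with $w_A=p_M$ that $A$ rejects. Thus $w_B\ne p_M$ and $U^B(w)<m\le U^B(M)$. Lemma~\ref{lem:offer}(a) gives $v^A(w)\ge V^A(M)\ge m>u^A(w)$. Hence $\lu^A>U^A(w)>V^A(w)\ge\ell^A$, which proves \eqref{eq:low}.

We apply \eqref{eq:low} to $y$, $z$ and $E$ in turn. If $\pi^A(z)<U^A(z)$, then $V^A(y)=v^A(z)>\lu^A$, and $y$ violates \eqref{eq:low} by Lemma~\ref{lem:key}. So $v^A(z)\le U^A(z)\le\pi^A(z)$. Then $B$ rejects $z$, since otherwise $V^A(z)\ge\pi^A(z)\ge\lu^A$. By \eqref{eq:res} and $\lu^A\ge c$ we have $v^A_*\ge\lu^A$, so a best offer of $A$ asks for $p_M\ne z_B$. Lemma~\ref{lem:offer}(a) now gives $v^A_*\le v^A(z)\le U^A(z)=u^A(E)$. Therefore
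\[
V^A(E)\ge(1-\beta)c+\beta v^A_*\ge\lu^A,
\]
and $E$ violates \eqref{eq:low}.
\end{proof}

\section{Robustness considerations}\label{sec:robust}

Condition \eqref{eq:R} is mild. It holds if $\pi(p,p)$ increases on $[p_C,p_M]$ and $\pi(\cdot,q)$ strictly decreases on $[q,p_M]$ for $q\ge p_C$, as with linear or logit demand. With two prices it follows from Assumption~0.

LZ use both halves of \eqref{eq:R} in proving their Lemma~4. They apply their Lemma~A1 to $(p_{M-\Delta},p_{M-\Delta})$, which requires $n\ge c$. In item~5 of the last case, they use $n>\pi(p_M,p')$ for an arbitrary $p'<p_M$.

Some such condition is needed. Part~B of the appendix gives a four-price game that satisfies Assumption~0 and has $L=93$ and $m=100$. It has an equilibrium path on which each seller's payoff alternates between $102$ and $90$. So under Assumption~0 alone the bound holds infinitely often, but it need not hold at all late dates.

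\section{A comparison to \citet{LZ}}\label{sec:comparison}

Several ingredients come from LZ: the passage from algorithms to price pairs, the payoffs $\lu^i$ and $v^i_*$, and the use of the two highest symmetric pairs. Lemma~\ref{lem:offer}(a) is the constructive half of their Proposition~1, Lemma~\ref{lem:offer}(b) uses the argument of their Lemma~2(1), and Lemma~\ref{lem:offer}(c) is a form of their Lemma~A1. The proof of part~1 is close to that of their Lemma~1, and Lemma~\ref{lem:block} condenses their Lemmas 2 and~3.

The departure is in the main step. LZ define first-best and second-best pairs for both sellers and bound a second-best payoff through three cases on the first-best pairs (their Lemma~4). That analysis rests on two further lemmas. Lemma~A2 follows an infinite equilibrium sequence to show that someone accepts $M$. Lemma~A3 uses the convex hull assumption to show that certain first-best pairs repeat forever. A separate argument, their Part~B, covers equilibria with no second-best pair.

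Here Lemmas \ref{lem:start} and \ref{lem:key} and the two closing arguments replace all of this. We never need to know how play continues after a best offer, or whether a second-best offer exists. This is why convexity plays no role, and why joint profit needs to be bounded only at equal prices.\footnote{Numbering and comparisons refer to the June 2022 text of LZ. The journal version proves Theorem~2 in a supplement \citep{LZsupp}, which describes that proof as the most substantial of its five parts. Only the opening summary of the supplement was available to us, so we make no claim about its details or its assumptions. We know of no proof by other authors.}

\section{Final remarks}

The collusion bound rests on one feature of algorithms: a seller can sustain today's prices with one entry of the menu and propose tomorrow's with another. The proof uses the Markov property to give each proposal a worth that does not depend on when it is made. It also uses the fact that a single rival decides whether to accept. Whether a similar argument works with three or more sellers is a natural next question.

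\section{Appendix}

Part~A proves the four lemmas. Part~B contains the example of Section~\ref{sec:robust}, which is not used in the proof of Theorem~\ref{thm}.

\subsection*{\it\underline{Part A}: Proofs}

\subsubsection*{Proof of Lemma \ref{lem:offer}}

\begin{enumerate}
\item[(a)] Take an algorithm of $i$ against which $j$ gets $\lu^j$. Every pair on it has $U^j\le\lu^j$. Change at most two entries to obtain an algorithm $s$ through both $z$ and $x$. Then $x$ maximizes $U^j$ on $s$, so $u^j(s)=U^j(x)$, and tie-breaking gives $v^i(s)\ge V^i(x)$. Finally, $(v^i(z),u^j(z))\succeq(v^i(s),u^j(s))$ by definition.

\item[(b)] Omit the argument $x$. We have $v^i\ge V^i$ by (a), and $u^i\ge U^i$ by \eqref{eq:succ}. So
\[
V^i-\pi^i=\beta(u^i-\pi^i)\ge\beta(U^i-\pi^i)=\beta^2(v^i-\pi^i)\ge\beta^2(V^i-\pi^i).
\]
Hence $\pi^i\le V^i\le v^i$. The rest follows because $V^i$ is a weighted average of $\pi^i$ and $u^i$, and $U^i$ is a weighted average of $\pi^i$ and $v^i$.

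\item[(c)] Otherwise (a) gives $v^i(z)\ge v^i_*$, and then $i$ accepts $z$ by \eqref{eq:res}.\qed
\end{enumerate}

\subsubsection*{Proof of Lemma \ref{lem:block}}

\begin{enumerate}
\item Suppose $i$ picks $z$ at date $t$. By Lemma~\ref{lem:offer}(b), $W^j_t=V^j(z)\le u^j(z)=W^j_{t+1}$. If $j$ accepts $z$, then also $W^i_t=U^i(z)\le v^i(z)=W^i_{t+1}$. So a seller's payoff falls only when that seller picks a pair the rival rejects. If $W^i$ is not constant on the periodic part, it falls to $\ell^i$ at some date, and this gives $w$. The second assertion then follows from Lemma~\ref{lem:offer}(a).

\item It remains to rule out that, say, $W^A$ is constant on the periodic part. In that case every pair $z$ that $B$ picks there has $\ell^A=\pi^A(z)\le U^A(z)\le u^A(z)=\ell^A$. Since $\ell^A\ge\lu^A$, seller $A$ accepts $z$. Thus $W^B$ never falls and is constant too. So both sellers accept $z$, and $\pi^i(z)=U^i(z)=v^i(z)=\ell^i<m$ for both. This conclusion is symmetric and implies $z\ne M$, so we may assume $z_A\ne p_M$.

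\item If $U^A(M)\ge U^A(z)$, then $A$ accepts $M$, and Lemma~\ref{lem:offer} gives $v^B(z)\ge V^B(M)\ge m$, which is false. So $U^A(M)<U^A(z)$, and Lemma~\ref{lem:offer} gives $v^B(M)\ge V^B(z)\ge\ell^B$. Then $U^B(M)\ge\ell^B$, so $B$ accepts $M$. Hence $U^A(M)\ge m>U^A(z)$, a contradiction.\qed
\end{enumerate}

\subsubsection*{Proof of Lemma \ref{lem:start}}

\begin{enumerate}
\item Suppose both sellers reject $E$. By Lemma~\ref{lem:offer}(c), all best offers ask for $e\ne p_M$. By the same lemma, $M$ is then an offer of some seller. That seller has two offers worth at least $m$ that ask for different prices, contrary to Lemma~\ref{lem:block}. So we may suppose that $B$ accepts $E$.

\item If $B$ rejects $M$, then $U^B(E)>U^B(M)$, so $v^B(E)>v^B(M)$. This gives (a), because $v^B(M)\ge V^B(M)\ge m$ whenever $A$ accepts $M$.

\item If $B$ accepts $M$, then $V^A(E)\le\ell^A<L$ by Lemma~\ref{lem:block}. Hence $u^A(E)<m\le U^A(M)$. By \eqref{eq:succ}, $A$ accepts $M$ and $U^A(M)>U^A(E)$. Lemma~\ref{lem:offer}(a) gives
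\[
\big(v^B(E),u^A(E)\big)\succeq\big(V^B(M),U^A(M)\big).
\]
The second coordinate is smaller on the left, so $v^B(E)>V^B(M)\ge m$. Again (a) holds.

\item Let $x$ be as in (b). If both sellers reject $M$, then $x\ne M$ and $V^B(x)>v^B(M)$ by item~2, so $x_A=p_M$ by Lemma~\ref{lem:offer}(a). Otherwise $V^B(x)>V^B(M)>\ell^B$, so $x\ne M$, and $x_A=p_M$ by Lemma~\ref{lem:block}.\qed
\end{enumerate}

\subsubsection*{Proof of Lemma \ref{lem:key}}

The hypothesis says that $v^A(z)>U^A(z)$. Suppose that $y_B\ge z_B$.

\begin{enumerate}
\item We first show that $v^B(y)\ge V^B(z)$. If $A$ accepts $y$, then $v^B(y)\ge U^B(y)\ge V^B(z)$ by Lemma~\ref{lem:offer}(b) and \eqref{eq:chain}. If $A$ rejects $y$, then $y_A\ne p_M$. Indeed, $y_A=p_M$ would give $\pi^A(y)\ge\pi^A(z)$, which together with $v^A(y)\ge V^A(y)=v^A(z)$ implies $U^A(y)\ge U^A(z)\ge\lu^A$. So Lemma~\ref{lem:offer}(a), applied to the offer $z$ at the pair $y$, gives the inequality.

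\item Let $x$ be $B$'s successor of $y$. By item~1, $V^B(x)\ge v^B(E)$, so $x_A=p_M\ne e$ by Lemma~\ref{lem:start}(b). Moreover,
\[
U^A(x)=u^A(y)\ge V^A(y)=v^A(z)>U^A(z)=u^A(E)\ge U^A(E).
\]
So Lemma~\ref{lem:offer}(a) applies to the offer $x$ at the pair $E$. But we have just shown that $(V^B(x),U^A(x))\succ(v^B(E),u^A(E))$, a contradiction.\qed
\end{enumerate}

\subsection*{\it\underline{Part B}: An example without condition (R)}

Let $P=\{1,2,3,4\}$ and $\beta=4/5$, and let $\pi(p,q)$ be
\[
\begin{array}{c|rrrr}
p\backslash q&1&2&3&4\\\hline
1&0&200&205&210\\
2&-1000&-999&-998&150\\
3&-1000&-999&65&110\\
4&-1000&42&89&100
\end{array}
\]
Extend $\pi$ to $[1,4]^2$ by bilinear interpolation. Profit rises with $q$, and price $1$ is strictly dominant, so the best response is unique and weakly increasing. Joint profit peaks at $(4,4)$. The points $(100,100)$, $(110,89)$, $(150,42)$ and $(210,-1000)$ are consecutive vertices of the convex hull. Thus Assumption~0 holds. Replacing $\pi$ by $(\pi+10^4)/10^5$ changes no incentives and makes $\pi/p$ a purchase probability, as in LZ. Condition \eqref{eq:R} fails because $89>65$, and $L=93$.

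\begin{enumerate}
\item Define $A$'s successor map by
\[
\phi^A(z)=\begin{cases}
(3,4)&\text{if }z\in\{(1,1),(1,2),(1,3),(2,2),(2,3),(3,2)\},\\
(4,2)&\text{if }z\in\{(1,4),(2,4),(3,3)\},\\
z&\text{otherwise.}
\end{cases}
\]
Let $\phi^B$ be its mirror image, except that $\phi^B(3,3)=(4,3)$.

\item Compute $U^i$ and $V^j$ along the paths these maps generate. The pairs with $U^B\ge0$ are
\[
\begin{array}{c|cccccccccc}
x&(2,4)&(1,1)&(3,4)&(4,4)&(3,3)&(4,2)&(4,3)&(4,1)&(2,1)&(3,1)\\\hline
U^B&80.4&88&89&100&101&102&110&114&128&129\\
V^A&111.6&71.2&110&100&84.2&90&89&<0&<0&<0
\end{array}
\]
The table for $(U^A,V^B)$ is the mirror image, except that its entry at $(3,3)$ is $(85,\,94.6)$.

\item Let a reviser $i$ pick a pair $z$ on the rival's algorithm that maximizes $(U^i,V^j)$ lexicographically. Let $i$ then install the algorithm that passes through $z$ and $\phi^i(z)$ and otherwise charges $1$. By the table, $\phi^i(z)$ is the unique maximizer of $U^j$ on this algorithm. So these strategies generate the tabulated payoffs.

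\item Against any algorithm through $z$, seller $j$ can get at least $88$ by charging $1$. So $j$ picks a pair $x$ with $U^j(x)\ge\max\{88,U^j(z)\}$, and with $x=z$ or $x_j\ne z_j$. By the table, $\phi^i(z)$ is the unique maximizer of $V^i$ among such pairs. Hence \eqref{eq:mpe} holds, and the strategies form an equilibrium.

\item Start from the algorithm that $B$ installs at $(4,2)$. Then $A$ picks $(2,4)$, $B$ picks $(4,2)$, and so on forever. Each seller's payoff alternates between $102$ and $90<L$.
\end{enumerate}

\end{document}
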